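# Counting flips: How many fields can a driven spin glass recognize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin glass driven by a set of magnetic fields learns to respond differently to those fields than to new ones. In simulations, this novelty detection has been measured with absorbed power and with a variational autoencoder, and the two methods tied. We determine how many fields $N$ spins can recognize, and which measurements reveal them. Under strong driving, the number of spins that a test field flips recognizes order $N$ fields. No readout of the trained configuration does better, up to a constant factor. In the same experiment, absorbed power fails beyond order $\sqrt{N\ln N}$ fields. Between these scales, the area under the receiver-operating-characteristic curve tends to 1 for the flip count and to $1/2$ for the power. For rapidly switched drives, we also find the optimal capacity as a function of drive strength. Its exponent rises from $1/2$ to $1$ through three regimes. The results are proved for interacting spins at every fixed positive temperature.

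---

Disordered materials retain traces of the forces that they have experienced [1]. Two questions arise about any such memory: how much the material holds, and how much of that a given measurement can retrieve.

Gold and England introduced a spin glass in which both questions can be posed sharply [2]. The glass is trained with fields drawn repeatedly from a fixed set, called a *drive*. Afterward, an unfamiliar field raises the absorbed power and the spin-flip rate by more than a familiar field does.

Zhong, Gold, Marzen, England, and Yunger Halpern argued that absorbed power understates this learning [3]. They compressed simulated configurations of 256 spins with a variational autoencoder, which outscored the power on three of four tasks. On the fourth, novelty detection with three fields, the areas under the receiver-operating-characteristic (ROC) curves were 0.9633 and 0.9601. They also estimated that the power registers about 15 fields. Two gaps remain. First, comparing two measurements does not show whether either is near the best possible. Second, one system size does not show how capacity scales. To our knowledge, later work has closed neither gap for this recognition task.

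Related questions have a long history in the theory of synaptic memory. Linear readouts of $N$ independent synapses, each with a bounded number of states, retain order $\sqrt N$ dense patterns at best [4, 5]. Much larger capacities are possible if each pattern writes to few elements [4, 6, 7], as in a Bloom filter [8]. We borrow this idea of sparse writing. Those studies prescribe an update rule for noninteracting elements. In the spin glass, the patterns are dense, the elements interact, and thermal activation dictates the updates.

In this paper, we solve the scaling problem for the spin glass of [2, 3]. The solution advances on [3] in three ways:

1. A readout that needs neither labels nor a neural network recognizes order $N$ fields. This order is optimal.
2. The tie in novelty detection breaks by the largest possible margin once the number of fields greatly exceeds $\sqrt{N\ln N}$.
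3. In the rapidly driven steady state, one explicit quantity determines the optimal capacity at every drive strength above the thermal scale.

We treat two of the facets studied in [3]: novelty detection, and memory capacity in the sense of the number of individually recognizable fields (App. D of [3]). All our results are analytical.

## I. RESULTS

We begin with the recognition task and the readouts. Next, we specify the spin glass. We then state the theorems, which the Methods prove.

### One-number bottlenecks

Let $N$ spins be trained with $K\ge2$ random fields, reaching a configuration $s\in\{\pm1\}^N$. A *probe* field $A$ is then applied. A *familiar* probe is a uniformly chosen training field. A *novel* probe is drawn afresh from the distribution that generated the training fields.

A decision rule guesses which kind of probe was applied. We score the rule with its *advantage*,

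$$
\Delta=\Pr(\text{guess novel}\mid\text{novel})-\Pr(\text{guess novel}\mid\text{familiar}).
$$

Probabilities average over the fields, their order of application, and the thermal noise. Blind guessing scores 0, and a perfect rule scores 1. If thresholding a readout achieves advantage $\Delta$, the ROC area is at least $\Delta$. If no rule based on the readout exceeds $\Delta$, the area is at most $\frac12+\Delta$.

We compare three optimal advantages:

- $\Delta_W$ is the best advantage obtainable from the work $W=\sum_j(A_j-A_j^{\rm last})s_j$ absorbed when the probe replaces the last training field. The absorbed power of [3] is $W$ divided by a fixed time.
- $\Delta_F$ is the best advantage obtainable by thresholding the *flip count* $F$, the number of spins whose values differ before and after the probe.
- $\Delta_*$ is the best advantage of any rule that knows $s$, the probe, and the couplings. Such a rule can simulate the probe's effect, so $\Delta_F\le\Delta_*$.

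The flip rate served as a novelty signal in the simulations of [2]. Distances between configurations also serve to read memories in sheared solids [1, 9]. Our contribution is to establish this readout's capacity and optimality.

A readout has *capacity of order* $K_c$ if, as $N\to\infty$, its advantage tends to 1 whenever $K/K_c\to0$ and to 0 whenever $K/K_c\to\infty$.

### Spin glass

We adopt the dynamics of [2, 3]. Under a field $A$, spin $j$ flips at the Arrhenius rate

$$
\omega_j=\exp\Big\{\beta\Big[s_j\sum_{k\ne j}J_{jk}s_k+A_js_j-B\Big]\Big\},\qquad J_{jk}=J_{kj}. \tag{1}
$$

Here, $\beta$ is the inverse temperature, $B$ is the barrier height, and time is measured in seconds. The training fields are $A^\mu_j=\sigma g^\mu_j$, for $\mu=1,\dots,K$, with independent standard normal $g_j^\mu$. The dimensionless drive strength is $b=\beta\sigma$.

Training consists of $n$ intervals of length $\tau$. In each, an independently and uniformly chosen training field is applied. The initial configuration is independent of the fields and otherwise arbitrary. The probe lasts for a time $m\tau$, where $m$ is a positive integer.

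The couplings enter our bounds only through

$$
L_j=\beta\sum_k|J_{jk}|,\qquad \Lambda=\frac1N\sum_je^{6L_j}.
$$

We assume that $\Lambda$ stays bounded as $N$ grows. The glass of [3] has unit-variance Gaussian couplings on an Erdős–Rényi graph of mean degree 8. For it, $\mathbb E\,e^{6L_j}\le\exp(16e^{18\beta^2})$. Hence $\Lambda$ is bounded in probability at every fixed $\beta$, and our limits hold in probability over the couplings.

Let $\varphi$ and $\bar\Phi$ denote the standard normal density and upper tail. Define

$$
\theta=\frac{\beta B-\ln(m\tau)}{b},\qquad p=\bar\Phi(\theta).
$$

Roughly, $p$ is the probability that a novel probe pushes a given spin over the barrier. Below, $x>1$ is a fixed number. The positive constants $c$ and $C$ depend only on $x$ and on the bound for $\Lambda$. They may change from line to line.

### How to quantify recognition, and how much of it each readout detects

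Our first theorem concerns the dynamics (1) at finite switching rates and finite training times.

**Theorem 1 (flip count).** *Suppose that $\theta\ge0$ and $b\ge x(\theta+1)$. Let $R$ be a positive integer, and let $n\ge RKm$. Then*

$$
\Delta_F\ \ge\ 1-e^{-cNp}-C\big(R^{-1+1/x}+Kp\,R^{1/x}\big). \tag{2}
$$

The flip count therefore works when $1/N\ll p\ll1/K$. Each field then writes to many spins, and the other fields rarely overwrite them.

**Theorem 2 (ceilings).** *Let $\nu$ be the mean number of flips per spin during training. For all couplings and all parameter values,*

$$
\Delta_*\le\sqrt{\frac{N\ln2}{2K}},\qquad
\Delta_W\le\frac1K+\sqrt{2\pi}\,\frac{b\,\nu\sqrt N}{K}. \tag{3}
$$

The first bound is a standard counting argument. The second shows that absorbed power can go far beyond $b\sqrt N$ fields only if the spins flip many times each. Together, the theorems separate the readouts within one experiment.

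**Corollary 3 (separation).** *Let $K\le N$, $b=x(1+\sqrt{2\ln N})$, $m=1$, and $n=K\lceil\sqrt{N/K}\,\rceil$. Choose the barrier so that $p=(NK)^{-1/2}$. Then*

$$
\Delta_F\ge1-C\Big(\frac KN\Big)^{\frac{x-1}{2x}},\qquad
\Delta_W\le C\,\frac{\sqrt{N\ln N}}{K}. \tag{4}
$$

*For $\sqrt{N\ln N}\ll K\ll N$, the ROC area thus tends to 1 for the flip count and to $1/2$ for absorbed power. For $K\gg N$, no choice of parameters keeps $\Delta_*$ from vanishing.*

One might suspect that the power fails only because training is short. We therefore also study the *steady state*, the limit $n\to\infty$ followed by $\tau e^{-\beta B}\to0$. In it, every spin has flipped arbitrarily often.

Let $g,g^2,\dots,g^K$ be independent standard normal variables, and define

$$
w(g)=\mathbb E_{g^2,\dots,g^K}\!\left[\frac{\cosh bg}{\cosh bg+\sum_{\mu\ge2}\cosh bg^\mu}\right],\qquad
\varepsilon=\mathbb E\,w(g)^2 .
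$$

The function $w$ measures one field's share of a spin's activation rate. Since $0\le w\le1$ and $\mathbb Ew=1/K$, we have $K^{-2}\le\varepsilon\le K^{-1}$. Define also $f(g)=w(g)\tanh bg$ and $b_K=\min(b,\sqrt{2\ln K})$.

**Theorem 4 (steady state).** *For all $b\ge1$, the steady state satisfies*

$$
1-\frac{C}{N\varepsilon}\le\Delta_*\le C\sqrt{N\varepsilon},\qquad
1-\frac{CK^2}{Nb_K^2}\le\Delta_W\le\frac{Cb_K\sqrt N}{K}. \tag{5}
$$

*The lower bound on $\Delta_*$ is attained by thresholding the single number $\sum_jf(A_j/\sigma)s_j$. The resulting capacities are listed in Table I.*

| Drive strength | Best readout | Absorbed power |
|---|---|---|
| $b\ge1$ fixed | $\sqrt N$ | $\sqrt N$ |
| $b^2=2\gamma\ln N$, $\ 0<\gamma\le\frac14$ | $N^{1/2+\gamma+o(1)}$ | $\sqrt{N\ln N}$ |
| $b^2=2\gamma\ln N$, $\ \frac14\le\gamma\le1$ | $N^{2\sqrt\gamma-\gamma+o(1)}$ | $\sqrt{N\ln N}$ |
| $b^2=2\gamma\ln N$, $\ \gamma>1$ | $N$ | $\sqrt{N\ln N}$ |

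**TABLE I. Steady-state capacities.** An entry $N^{\kappa_*+o(1)}$ means that, for $K=N^\kappa$, the advantage tends to 1 if $\kappa<\kappa_*$ and to 0 if $\kappa>\kappa_*$. The other entries give the capacity's order.

Theorem 1 is uniform in $n$ and $m$. Letting $m\to\infty$ at fixed $\theta$, and invoking Theorem 4, shows that both bounds in (4) persist in the steady state. The separation therefore does not depend on most spins' staying frozen.

The theorems also suggest why the methods tied in [3]. Three fields lie well below $\sqrt N=16$, in the range where the power already works. The reported power capacity of about 15 is compatible with square-root scaling, although one size cannot test an exponent.

## II. DISCUSSION

We have found the order of a driven spin glass's recognition capacity, together with readouts that attain it. Up to logarithms, absorbed power reveals only the square root of what a strongly driven glass can recognize. The work $W$ collects noise from all $N$ spins, whereas a field's memory resides on the few spins that it drives hardest. The exponential in Eq. (1) singles out those spins, so the material performs the compression itself.

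The failure belongs to one observable rather than to thermodynamics. The net work done in switching a probe on and then off receives contributions only from spins that flip. This *closed-pulse work* also recognizes any growing number $K\ll N$ of fields (see the Methods).

The exponents in Table I are known in another setting. They form the Ingster–Donoho–Jin boundary for detecting a fraction $1/K$ of mean-$b$ Gaussians among $N$ independent standard ones [10, 11]. Heuristically, a spin was last flipped by any given field with probability $1/K$, and Eq. (1) tilts that field's component by $b$. The change of regime at $\gamma=1$ parallels freezing in the random energy model [12], and the change at $\gamma=1/4$ parallels pre-freezing [13]. Theorem 4 shows that this boundary governs an interacting, driven glass at every fixed temperature. Detection thresholds for Ising models have been studied for a different problem, that of finding a sparse static field [14].

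Three limitations deserve mention. First, our constants are very large at low temperature. The theorems are scaling laws and give no useful numbers at $N=256$. Second, we do not treat the classification of entire drives or the discrimination of mixed fields. Third, $\Delta_*$ refers to one trained configuration. A network that has seen $n'$ further configurations from the same drive obeys the first bound in (3) with $N$ replaced by $(n'+1)N$. Any capacity beyond order $N$ would then come from those extra data, rather than from the sample being probed.

Two problems remain open. One is whether the factor $\nu$ in (3) can be removed for long training at a finite switching rate. The other is to find the best constant in the linear capacity, and whether interactions can raise it.

## III. METHODS

We prove the theorems in order, then consider their experimental use. By symmetry, we may take the familiar probe to be field 1. We write the probe as $A=\sigma g$.

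### Flip count: Does the probe find its spins already relaxed?

We prove Theorem 1. Measure time in units of the probe's duration, and set

$$
r(y)=e^{b(y-\theta)},\qquad q(z)=\mathbb E\min\{1,z\,r(g)\}\quad(g\text{ standard normal}).
$$

Appendix A shows that

$$
q(z)\le\frac{x}{x-1}\,z^{1/x}p\quad(z\ge1),\qquad r(0)\le10p^2. \tag{6}
$$

Under a field component $\sigma y$, the rate $\omega_j$ lies between $e^{-L_j}r(s_jy)$ and $e^{L_j}r(s_jy)$, whatever the other spins do.

We construct the dynamics from Poisson points. To each spin and each of its two values, attach an independent unit-intensity Poisson set in the half-plane of times and positive heights. A spin that holds a value leaves it at any of that value's points whose height is below $\omega_j$. Call a point *sure* if it lies below the lower bound on the rate, and *possible* if it lies below the upper bound. These two properties depend on the applied field but not on the configuration.

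**Novel probe.** At least $N/2$ spins satisfy $e^{6L_j}\le2\Lambda$. For such a spin, with trained value $s_j$, let $E_j$ be the event that

- $g_js_j>\theta$,
- a sure point for leaving $s_j$ occurs during the probe, and
- no possible point for leaving $-s_j$ occurs during the probe.

On $E_j$, the spin ends at $-s_j$. Given $s$, these events are independent, and

$$
\Pr(E_j\mid s)\ge p\,\big[1-\exp(-e^{-L_j})\big]\exp(-e^{L_j})\ge c_0\,p
$$

for a constant $c_0>0$. By Chernoff's bound, more than $F_0=c_0Np/4$ of the events occur, except with probability $e^{-cNp}$. We guess "novel" when $F>F_0$.

**Familiar probe.** Fix $j$, and abbreviate $L=L_j$ and $g=g_j^1$. Call the value $-\operatorname{sgn}g$ *relaxed*. Consider the last $RK$ time units of training, and let $t_\mu$ be the time for which field $\mu$ is applied in this window. The variable $mt_\mu$ is binomial with mean $mR$. Hence $\mathbb Et_\mu=R$ and $\Pr(t_1<R/2)\le e^{-R/8}$.

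If the spin is unrelaxed when training ends, one of two events has occurred in the window:

- (a) No sure point for leaving the unrelaxed value occurred while field 1 was applied.
- (b) A possible point for leaving the relaxed value occurred.

With $z=e^{-L}R/2$,

$$
\Pr(\mathrm a\mid g)\le e^{-R/8}+e^{-z\,r(|g|)} .
$$

For (b), we take a union bound over the fields and use the concavity of $\min\{1,\cdot\}$ to average over $t_\mu$. Each field $\mu\ge2$ contributes at most $q(e^LR)$. Field 1 contributes at most $\min\{1,e^LR\,r(0)\}\le2q(e^LR)$. By (6),

$$
\Pr(\mathrm b\mid g)\le Ce^LKp\,R^{1/x}.
$$

The spin can change during the probe in two ways. It can leave the relaxed value, which has probability at most $e^Lr(0)$. Or it can begin unrelaxed and meet a possible point. The probe's points are independent of the past, so

$$
\Pr(j\text{ changes})\le e^Lr(0)+\mathbb E\Big\{\min\{1,e^Lr(|g|)\}\,\big[\Pr(\mathrm a\mid g)+\Pr(\mathrm b\mid g)\big]\Big\}. \tag{7}
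$$

The minimum has mean at most $2q(e^L)\le Ce^Lp$. To handle the exponential in $\Pr(\mathrm a\mid g)$, we use $re^{-zr}\le z^{-1}\min\{1,zr\}$:

$$
\mathbb E\big[\min\{1,e^Lr(|g|)\}\,e^{-zr(|g|)}\big]\le\frac{4e^{2L}}{R}\,q(R)\le Ce^{2L}p\,R^{-1+1/x}.
$$

Also, $e^{-R/8}\le C/R$ and $r(0)\le10p^2$. Summing (7) over $j$ yields

$$
\mathbb E[F\mid\text{familiar}]\le CNp\,\big(R^{-1+1/x}+KpR^{1/x}\big). \tag{8}
$$

Markov's inequality bounds the probability that $F>F_0$, which proves (2). ∎

### Ceilings: What can no readout do, and what can absorbed power not do?

We prove Theorem 2.

**Any readout.** A novel probe is independent of $s$. Hence $\Delta_*$ is the total-variation distance between the joint law of $(g^1,s)$ and the product of its marginals. Pinsker's inequality [15] gives

$$
\Delta_*\le\sqrt{I(g^1;s)/2}, \tag{9}
$$

where $I$ denotes mutual information in nats. The fields are independent and play symmetric roles, so

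$$
K\,I(g^1;s)\le I(g^1,\dots,g^K;s)\le N\ln2 .
$$

This proves the first bound. With $n'$ further configurations, the right-hand side becomes $(n'+1)N\ln 2$.

**Absorbed power.** Let $P_g(s)$ be the trained configuration's law, given $g^1=g$, the other fields, and the order of application. Write $\partial_j=\partial/\partial g_j$.

**Lemma 5.** *For finite training, and also in the steady state,*

$$
\Delta_W\le\frac1K+\sqrt{\frac{\pi}{2N}}\,\sum_j\mathbb E\sum_s|\partial_jP_g(s)|. \tag{10}
$$

*Proof.* Let $X=N^{-1/2}\sum_jg_js_j$. Let $\mathcal O$ comprise $s$, fields $2,\dots,K$, and the order of application. The law of $\mathcal O$ is the same for both kinds of probe. For a novel probe, $X$ is standard normal and independent of $\mathcal O$. Unless field 1 was applied last, which has probability $1/K$, the work is the same function of $(X,\mathcal O)$ for both kinds. It therefore suffices to bound, for a familiar probe,

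$$
\delta=\mathbb E\,\eta(X,\mathcal O)-\mathbb E\,\eta(Z,\mathcal O),
$$

where $0\le\eta\le1$ and $Z$ is an independent standard normal variable.

We use Stein's method. For each value of $\mathcal O$, the equation

$$
\chi'(X)-X\chi(X)=\eta(X,\mathcal O)-\mathbb E_Z\,\eta(Z,\mathcal O)
$$

has an absolutely continuous solution with $|\chi|\le\sqrt{\pi/2}$ and $|\chi'|\le2$ [16, Theorem 3.3.1]. Gaussian integration by parts in each $g_j$, with $s_j^2=1$, gives

$$
\mathbb E[X\chi]=\mathbb E[\chi']+N^{-1/2}\sum_j\mathbb E\sum_ss_j\,\chi\,\partial_jP_g(s).
$$

The integration is legitimate because $\partial_jP_g$ grows at most exponentially in $g$. Since $\delta=\mathbb E[\chi'-X\chi]$, the lemma follows. ∎

It remains to bound the response $\partial_jP_g$ by the number of flips, in the spirit of [17]. Let $Q(t)$ be the generator, $P_t$ the row vector of probabilities at time $t$, and $U_t$ the propagator from $t$ to the end of training. Duhamel's formula reads

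$$
\partial_jP_g=\int P_t\,[\partial_jQ(t)]\,U_t\,dt .
$$

The propagator does not increase the $\ell^1$ norm. The only rate that depends on $g_j$ is $\omega_j$, and only while field 1 is applied. At those times, $|\partial_j\omega_j|=b\,\omega_j$. Therefore,

$$
\mathbb E\sum_s|\partial_jP_g(s)|\le2b\;\mathbb E[\text{number of flips of spin }j\text{ under field }1].
$$

By symmetry among the fields, the right-hand sides sum to $2bN\nu/K$. Substituting into (10) completes the proof. ∎

### Separation: When does the tie break?

We prove Corollary 3. Since $1/N\le p\le1/2$ and $\bar\Phi(\theta)\le e^{-\theta^2/2}$, we have $0\le\theta\le\sqrt{2\ln N}$. Theorem 1 applies with $R=\lceil\sqrt{N/K}\,\rceil$ and gives the bound on $\Delta_F$.

Now consider one training interval, and define the relaxed value with respect to the field applied then. Flips alternate in direction. So spin $j$ flips at most twice per possible point for leaving the relaxed value, plus once if there is any possible point for leaving the unrelaxed value. The mean number of flips is thus at most

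$$
2e^{L_j}r(0)+2q(e^{L_j})\le Ce^{L_j}p .
$$

Hence $\nu\le Cnp\le C$, and Theorem 2 gives the bound on $\Delta_W$. ∎

**Closed-pulse work.** Switch off the drive, switch on the probe, and switch off the probe when it ends. The net work done by the probe is

$$
W_\circ=2\sigma\sum_{j\text{ changed}}g_js_j .
$$

Take the parameters of Corollary 3, with $K\to\infty$ and $K/N\to0$. With probability tending to 1, $\max_j|g_j|\le2\sqrt{\ln N}$. With probability tending to 1, no spin leaves its relaxed value during the probe, because $\sum_je^{L_j}r(0)\le CNp^2=C/K$.

For a novel probe, every term is then positive, and the events $E_j$ give $W_\circ\ge2\sigma\theta F_0$. For a familiar probe, $W_\circ\le4\sigma\sqrt{\ln N}\,F$, and $F/F_0\to0$ in probability by (8). Finally, $p\le N^{-1/2}$ implies $\theta\ge c\sqrt{\ln N}$ for large $N$. Thresholding $W_\circ$ at $\sigma\theta F_0$ therefore has an advantage that tends to 1.

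### Memory capacity: How does it depend on the drive's strength?

We prove Theorem 4.

**The steady state.** Under fast switching, the rates average over the fields, as in the randomly driven ferromagnet of Hausmann and Ruján [18]. Fix $N$ and the fields. Let $\zeta=\tau e^{-\beta B}$, and let $Q_\mu$ be the generator under field $\mu$ at $B=0$. One interval has the strictly positive transition matrix

$$
\frac1K\sum_\mu e^{\zeta Q_\mu}=1+\zeta\bar Q+O(\zeta^2),\qquad \bar Q=\frac1K\sum_\mu Q_\mu .
$$

As $\zeta\to0$, its stationary law converges to the unique stationary law of $\bar Q$. The rates of $\bar Q$ obey detailed balance with respect to

$$
\pi(s)\propto\exp\Big(-\beta\sum_{j<k}J_{jk}s_js_k-\sum_jh_js_j\Big),\qquad
h_j=\frac12\ln\frac{\sum_\mu e^{bg_j^\mu}}{\sum_\mu e^{-bg_j^\mu}} . \tag{11}
$$

The final interval changes the configuration with vanishing probability. So, in the limit, the last field's index is uniform and independent of $s$ and of the fields. By dominated convergence, the joint law of these variables converges in total variation. The advantages therefore converge as well.

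**Reduction to one spin.** Let $\mathcal A_j$ denote the $K$ field components at site $j$, and let $\mathcal A_{\ne j}$ denote all the others. Equation (11) has two consequences.

First, given $s_j$ and $\mathcal A_{\ne j}$, the other spins are independent of $\mathcal A_j$.

Second, summing out the other spins gives

$$
U:=\Pr(s_j=-1\mid\mathcal A_j,\mathcal A_{\neq j})=\frac{e^{h_j+\lambda}}{2\cosh(h_j+\lambda)} .
$$

The cavity field $\lambda$ depends only on $\mathcal A_{\ne j}$, and $|\lambda|\le L_j$.

Fix $\mathcal A_{\ne j}$. Let $u(g)$ be the average of $U$ over $g_j^2,\dots,g_j^K$ at $g_j^1=g$, and let $\bar u=\mathbb Eu(g)$. Call a function $\psi$ *admissible* if it is odd, square-integrable, and nonnegative for $g\ge0$.

**Lemma 6.** *With $L=L_j$, and for admissible $\psi$,*

$$
\operatorname{Var}u\le2e^{4L}\varepsilon,\qquad
\bar u(1-\bar u)\ge\tfrac14e^{-2L},\qquad
\tfrac12e^{-2L}\,\mathbb E[\psi f]\le\mathbb E[\psi u]\le\tfrac12e^{2L}\,\mathbb E[\psi f].
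$$

*Proof.* Set $y=e^{bg}$, $v=y+1/y$, $a_\pm=\sum_{\mu\ge2}e^{\pm bg_j^\mu}$, and $a=a_++a_-$. Then $w(g)$ is the average of $v/(a+v)$, and $f(g)$ is the average of $(y-1/y)/(a+v)$. Moreover,

$$
U(y)=\frac{e^\lambda(a_++y)}{d(y)},\qquad d(y)=e^\lambda(a_++y)+e^{-\lambda}(a_-+1/y).
$$

The denominator $d(y)$ lies between $e^{-L}(a+v)$ and $e^{L}(a+v)$. Direct subtraction gives

$$
U(y)-U(y')=\frac{a_-(y-y')+a_+(1/y'-1/y)+y/y'-y'/y}{d(y)\,d(y')}. \tag{12}
$$

The numerator's magnitude is at most $a(v+v')+vv'$. Hence $|u(g)-u(g')|\le e^{2L}[w(g)+w(g')]$. For independent $g$ and $g'$, the variance equals $\frac12\mathbb E[u(g)-u(g')]^2$. The first claim follows.

At $\lambda=0$, symmetry gives $\bar u=1/2$. Restoring $\lambda$ multiplies each of $U$ and $1-U$ by at least $e^{-2L}$. So $\bar u$ and $1-\bar u$ are both at least $e^{-2L}/2$, and one of them is at least $1/2$. The second claim follows.

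For $y'=1/y$, the numerator of (12) equals $(y-1/y)(a+v)$. Thus, for $g\ge0$,

$$
e^{-2L}f(g)\le u(g)-u(-g)\le e^{2L}f(g).
$$

Multiplying by $\psi(g)$ and integrating over $g>0$ proves the third claim. ∎

**Upper bound on $\Delta_*$.** We apply the chain rule, the independence of different sites' fields, and the first consequence of (11):

$$
I(g^1;s)\le\sum_jI(g_j^1;s\mid\mathcal A_{\ne j})=\sum_jI(g_j^1;s_j\mid\mathcal A_{\ne j}).
$$

Relative entropy is at most the $\chi^2$ divergence. Hence the $j$th term is at most $\mathbb E\{\operatorname{Var}u/[\bar u(1-\bar u)]\}\le8e^{6L_j}\varepsilon$. Inequality (9) now gives $\Delta_*\le2\sqrt{\Lambda N\varepsilon}$.

**A lower bound for additive readouts.** At low temperature, sums over spins need not concentrate. A one-sided statement suffices.

**Lemma 7.** *For admissible $\psi$, let $T_\psi=-\sum_j\psi(g_j^1)s_j$. Then $T_\psi\ge D_\psi+M$, where*

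$$
D_\psi=\tfrac12\Lambda^{-1/3}N\,\mathbb E[\psi f],\qquad \mathbb EM^2\le N\,\mathbb E\psi^2 .
$$

*Proof.* Condition on $s$ and $\mathcal A_{\ne j}$. By Bayes' rule and the first consequence of (11), $g_j^1$ has density $\varphi u/\bar u$ if $s_j=-1$. It has density $\varphi(1-u)/(1-\bar u)$ if $s_j=+1$. Since $\mathbb E\psi=0$, the term $\xi_j=-\psi(g_j^1)s_j$ has conditional mean $\mathbb E[\psi u]/\bar u$ or $\mathbb E[\psi u]/(1-\bar u)$. By Lemma 6, both are at least $\frac12e^{-2L_j}\mathbb E[\psi f]$.

By the tower property, the same bound holds for

$$
\bar\xi_j=\mathbb E[\xi_j\mid s,\mathcal A_1,\dots,\mathcal A_{j-1}].
$$

The differences $\xi_j-\bar\xi_j$ are martingale increments. Their sum $M$ therefore satisfies $\mathbb EM^2\le\sum_j\mathbb E\xi_j^2=N\mathbb E\psi^2$. Jensen's inequality gives $\sum_je^{-2L_j}\ge N\Lambda^{-1/3}$, which completes the proof. ∎

**Lower bound on $\Delta_*$.** Guess "familiar" when $-\sum_jf(g_j)s_j>D_f/2$. For a novel probe, this statistic has mean 0 and variance $N\mathbb Ef^2$. For a familiar probe, Lemma 7 applies. By Chebyshev's inequality, each error probability is at most $16\Lambda^{2/3}/(N\mathbb Ef^2)$.

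Both $\tanh^2bg$ and $w(g)^2$ increase with $|g|$, so they are positively correlated. For $b\ge1$,

$$
\mathbb Ef^2\ge\varepsilon\,\mathbb E\tanh^2bg\ge\varepsilon\,\tanh^2(1)\Pr(|g|\ge1)\ge\varepsilon/6 .
$$

This proves the first pair of bounds in (5).

**Bounds on $\Delta_W$.** Appendix B shows that

$$
c\,b_K/K\le\mathbb E[g f(g)]\le C\,b_K/K. \tag{13}
$$

For the upper bound, differentiate (11). With $\langle\cdot\rangle$ the average over $\pi$,

$$
\sum_s|\partial_j\pi(s)|=(\partial_jh_j)\big(1-\langle s_j\rangle^2\big)=2\,\partial_jU .
$$

By Gaussian integration by parts and Lemma 6, the mean of this quantity is $2\mathbb E[gu]\le e^{2L_j}\mathbb E[gf]$. Lemma 5 and (13) give $\Delta_W\le Cb_K\sqrt N/K$.

For the lower bound, let $\ell$ index the last training field, and let $D$ denote $D_\psi$ for $\psi(g)=g$. Guess "novel" when $W/\sigma>D/2$.

For a familiar probe, $W/\sigma=\sum_j(g_j^1-g_j^\ell)s_j$. Exchanging $g_j^1$ with $g_j^\ell$ at one site preserves (11) and reverses the sign of that site's term alone. The terms are therefore centered and uncorrelated, and $\mathbb E(W/\sigma)^2\le2N$.

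For a novel probe, applying Lemma 7 to field $\ell$ gives

$$
W/\sigma\ge D+M+\sum_jg_js_j .
$$

The last sum is an independent centered Gaussian of variance $N$. Each error probability is thus at most $8N/D^2\le CK^2/(Nb_K^2)$. This proves (5).

The power column of Table I follows from (5) directly. The other column follows from the asymptotics of $\varepsilon$, derived in Appendix C. ∎

### Feasibility

The flip count requires two snapshots and no knowledge of the fields. The count is of order $Np$, so the imaging error per spin should be much smaller than $p$. The closed-pulse work requires no imaging.

The simulations of [3] used $b=9$, $\beta B=13.5$, and $\tau=100$ s. For $m=1$, these values give $\theta\approx0.99$ and $p\approx0.16$, so the hypothesis $b\ge x(\theta+1)$ holds with $x\approx4.5$. The window $1/N\ll p\ll1/K$ then accommodates only a few fields. Theorem 1 suggests raising the barrier as fields are added. We have not tested this suggestion numerically.

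## Appendix A: Gaussian tail estimates

We prove (6). The hazard function $\varphi/\bar\Phi$ is increasing. At $\theta\ge0$, it is at most $(\theta+\sqrt{\theta^2+4})/2\le\theta+1$ [19]. Hence

$$
\bar\Phi(\theta-y)\le p\,e^{(\theta+1)y}\qquad(y\ge0).
$$

Let $\xi$ be a unit-mean exponential variable independent of $g$. Then $\min\{1,z\,r(g)\}$ is the probability that $\xi>b(\theta-g)-\ln z$. Since $(\theta+1)/b\le1/x$,

$$
q(z)=\mathbb E\,\bar\Phi\Big(\theta-\frac{\ln z+\xi}{b}\Big)\le p\,z^{1/x}\,\mathbb Ee^{\xi/x}=\frac{x}{x-1}\,z^{1/x}p .
$$

Next, $p\ge\varphi(\theta)/(\theta+1)$ and $r(0)=e^{-b\theta}\le e^{-\theta^2-\theta}$. Therefore,

$$
r(0)/p^2\le2\pi(\theta+1)^2e^{-\theta}\le8\pi/e<10 .
$$

## Appendix B: Signal carried by the absorbed power

We prove (13). The function $G(b)=\mathbb E\ln\sum_\mu\cosh bg^\mu$ is convex, and $G'(b)=K\,\mathbb E[gf(g)]$.

Gaussian integration by parts gives

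$$
G'(b)=b\,\mathbb E\bigg[1-\frac{\sum_\mu\sinh^2bg^\mu}{\big(\sum_\mu\cosh bg^\mu\big)^2}\bigg]\le b .
$$

Also, $G'(b)\le\mathbb E\max_\mu|g^\mu|\le\sqrt{2\ln2K}$. Together, these prove the upper bound.

For the lower bound, suppose first that $1\le b\le\sqrt{2\ln K}$. For $0\le g\le b$, we have $\cosh bg\le Ke^{b^2/2}$. Jensen's inequality then gives

$$
f(g)\ge\frac{\sinh bg}{\cosh bg+Ke^{b^2/2}}\ge\frac{\sinh bg}{2Ke^{b^2/2}} .
$$

On the interval $[b-\frac12,b]$, we have $g\ge b/2$ and $\sinh bg\ge(1-e^{-1})e^{bg}/2$. Moreover, $e^{bg}\varphi(g)=e^{b^2/2}\varphi(g-b)$. Integrating over this interval yields $G'(b)\ge cb$.

For larger $b$, convexity gives $G'(b)\ge G'(\sqrt{2\ln K})\ge c\sqrt{2\ln K}$.

## Appendix C: One field's share of the activation rate

We evaluate $\varepsilon$ in each regime of Table I. Let $S=\sum_{\mu\ge2}\cosh bg^\mu$.

**Fixed strength.** Since $\cosh\ge1$, we have $w(g)\le K^{-1}\cosh bg$. Hence $K^{-2}\le\varepsilon\le e^{2b^2}K^{-2}$. By (5), the capacity is of order $\sqrt N$.

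**Strong driving.** In this paragraph only, define $\theta$ by $\bar\Phi(\theta)=1/(2K)$, so that $\theta\le\sqrt{2\ln K}$. Suppose that $b\ge x(\theta+1)$, and set $Y_\mu=2e^{-b\theta}\cosh bg^\mu$. By (6),

$$
\mathbb E(1-e^{-Y_\mu})\le\mathbb E\min\{1,Y_\mu\}\le4q(1)\le C/K .
$$

With probability $1/K$, $|g|\ge\theta$. In that case,

$$
w(g)\ge\mathbb E\Big(1+\sum_{\mu\ge2}Y_\mu\Big)^{-1}\ge\mathbb E\,e^{-\sum_{\mu\ge2}Y_\mu}\ge(1-C/K)^{K-1}\ge c
$$

for $K\ge2C$. For smaller $K$, we use $\varepsilon\ge K^{-2}$. In both cases,

$$
c/K\le\varepsilon\le1/K. \tag{C1}
$$

If $b^2=2\gamma\ln N$ with $\gamma>1$, then (C1) holds for all $K\le N$ once $N$ is large. The upper bound in (C1) always holds. By (5), the capacity is of order $N$.

**Intermediate driving.** Let $b^2=2\gamma\ln N$ and $K=N^\kappa$. If $\kappa<\gamma$, then (C1) applies.

Suppose that $\kappa\ge\gamma$. We have $\mathbb ES\le Ke^{b^2/2}=N^{\kappa+\gamma}$, so Jensen's inequality gives

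$$
w(g)\ge\tfrac12\min\{1,N^{-\kappa-\gamma}\cosh bg\}.
$$

For $\kappa>\gamma$, a matching upper bound holds. The number of indices $\mu\ge2$ with $|g^\mu|\ge b$ is binomial, with mean $N^{\kappa-\gamma+o(1)}$. It exceeds half its mean, except with a probability smaller than every power of $1/N$. Each such index adds at least $N^{2\gamma}/2$ to $S$. So $S\ge N^{\kappa+\gamma-o(1)}$, outside that exceptional event. Consequently,

$$
\varepsilon=N^{o(1)}\,\mathbb E\min\{1,N^{-\kappa-\gamma}\cosh bg\}^2 .
$$

Substitute $|g|=y\sqrt{2\ln N}$. Laplace's method gives $\varepsilon=N^{-\alpha(\kappa)+o(1)}$, where

$$
\alpha(\kappa)=\min_{y\ge0}\Big[y^2+2\max\{0,\ \kappa+\gamma-2\sqrt\gamma\,y\}\Big].
$$

The minimum lies at $y=2\sqrt\gamma$ if $\kappa\ge3\gamma$, and at $y=(\kappa+\gamma)/(2\sqrt\gamma)$ otherwise. At $\kappa=\gamma$, the Jensen bound matches $\varepsilon\le1/K$. Altogether,

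$$
\alpha(\kappa)=\begin{cases}\kappa,&\kappa\le\gamma,\\[2pt](\kappa+\gamma)^2/(4\gamma),&\gamma\le\kappa\le3\gamma,\\[2pt]2\kappa-2\gamma,&\kappa\ge3\gamma.\end{cases}
$$

This function is continuous and strictly increasing. By (5), $\Delta_*\to1$ if $\alpha(\kappa)<1$, and $\Delta_*\to0$ if $\alpha(\kappa)>1$. Solving $\alpha(\kappa_*)=1$ gives $\kappa_*=\frac12+\gamma$ for $\gamma\le\frac14$, and $\kappa_*=2\sqrt\gamma-\gamma$ for $\frac14\le\gamma\le1$. This completes Table I.
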